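\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\size}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title{Non-Integrability of the 2-D Hard-Square Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hard-square constraint, also known as the 2-D $(1,\infty)$-RLL constraint, is shown to have no non-trivial local conservation law. This holds for every positive activity, every range, and every period. We first confine a given law to a diagonal strip, and then remove the diagonals of the strip one at a time. What remains is a matrix equation, whose only solutions are scalars.

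It follows that no sum of local operators, other than a scalar, commutes with a power of the transfer matrix. It also follows that such a power has no non-trivial finite-state deformation that commutes with it. Thus, the commuting family behind Baxter's formula for the hard-hexagon capacity has no counterpart for hard squares.
\end{abstract}

\section{Introduction}
A binary array satisfies the hard-square constraint if no two of its ``1'' entries are adjacent horizontally or vertically. The capacity of this constraint is approximately $0.587891$ \cite{CalkinWilf,Baxter99}. Simple encoders come close to this value: Tal and Roth \cite{TalRoth} prove a rate of at least $0.587776$ for a bit-stuffing encoder with three coins. However, no exact expression for the capacity is known.

If adjacency along one diagonal direction is forbidden as well, we get the hard-hexagon constraint, whose capacity was found exactly by Baxter \cite{Baxter80}. That constraint is ``integrable''. Informally, its transfer matrix belongs to a one-parameter family of commuting transfer matrices. The logarithmic derivatives of such a family give conserved charges, namely, sums of local operators that commute with the transfer matrix.

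Hard squares have long been believed not to be integrable, and numerical evidence is given in \cite{Assis}. In \cite{Ortega}, Ortega and Pe\~na-Ancavil ruled out analytic Yang--Baxter families of face weights over several specific small alphabets. The absence of local charges was proved for a quantum spin chain by Shiraishi \cite{Shiraishi}, and for the PXP chain, whose states obey the 1-D $(1,\infty)$-RLL constraint, by Park and Lee \cite{ParkLee}. Recent results of this kind cover the 3-D Ising model \cite{Ising3} and almost every member of certain families of quantum circuits \cite{Typical}.

We prove here that the hard-square constraint has no non-trivial local conservation law. As a consequence, commuting deformations of its transfer matrix are trivial, whatever the number of auxiliary states and however the rows and columns are grouped. We allow each ``1'' to carry an arbitrary weight $z>0$, the activity. The capacity corresponds to $z=1$.

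Sections~\ref{sec:notation} and~\ref{sec:defects} contain notation and the definition of a defect, which is a local change in the weight of an array. Section~\ref{sec:strips} studies defects that lie in a diagonal strip. The main theorem is stated and proved in Section~\ref{sec:laws}. In Section~\ref{sec:transfer}, we apply it to transfer matrices and compare the outcome with \cite{Ortega}.

We stress that our results concern integrability. They do not show that the capacity has no closed form.

\section{Notation}
\label{sec:notation}
The activity $z>0$ is fixed throughout.

\begin{trivlist}
\item[\textbf{Configuration:}] A configuration is any set of sites $\omega\subseteq\Z^2$. Its indicator $\omega_v$ is the \emph{spin} at $v$. An \emph{edge} is a pair of horizontally or vertically adjacent sites.

\item[\textbf{Layer and position:}] The site $(x,y)$ belongs to \emph{layer} $x+y$ and has \emph{position} $p=x-y$. Along an edge, both the layer and the position change by $\pm1$. We identify each layer with $\Z$ through the coordinate $x$. Thus, site $x$ of a layer is adjacent to sites $x$ and $x+1$ of the next layer.

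\item[\textbf{Shifts:}] We write $U$ and $V$ for the shifts by $(0,1)$ and $(1,-1)$. So, $U$ moves each layer onto the next one, while $V$ moves each layer along itself.

\item[\textbf{Twins:}] Two subsets $\sigma,\sigma'$ of a layer are \emph{twins} if
\[
\sigma\cup(\sigma+1)=\sigma'\cup(\sigma'+1) \; .
\]
Twins block the same sites in both neighboring layers.

\item[\textbf{Closure:}] The largest twin of $\sigma$ is its \emph{closure}. It is obtained by changing every pattern $101$ to $111$. A set is \emph{closed} if it equals its closure. The twins of a closed set $C$ are obtained by deleting sites from its runs of ones, never an endpoint of a run and never two consecutive sites. For example, the twins of $0011110$ are
\[
0011110 \; , \quad 0010110 \; , \quad 0011010 \; .
\]

\item[\textbf{Compatibility:}] For $\sigma$ in one layer and $\tau$ in the next, let
\[
\Delta(\sigma,\tau)=\prod_{x\in\sigma\cup(\sigma+1)}(1-\tau_x)=\prod_{x\in\sigma}(1-b_x) \; ,
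\]
where $b_x=\max(\tau_x,\tau_{x+1})$. The value depends only on the closures of $\sigma$ and $\tau$. By the first product, the functions $\Delta(C,\cdot)$ of distinct closed sets $C$ are linearly independent.
\end{trivlist}

\section{Defect definitions}
\label{sec:defects}
A \emph{defect} is a complex function $f$ on configurations such that, for some finite set of sites $\Lambda$,
\begin{equation}
\label{eq:defect}
f(\omega)=f(\omega\cap\Lambda)\prod_{\set{v,w}\not\subseteq\Lambda}(1-\omega_v\omega_w) \; ,
\end{equation}
where the product is over edges. We say that $f$ \emph{lies in} $\Lambda$, and in every superset of $\Lambda$. Namely, the constraint is enforced outside $\Lambda$, and is replaced by an arbitrary weight inside $\Lambda$. A defect is determined by its values on finite configurations. The indicator function of the constraint is a defect, denoted by $\one$.

For a finite set $\Lambda$, define the defect $S_\Lambda f$ by
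\[
(S_\Lambda f)(\omega)=\sum_{\alpha\subseteq\Lambda}z^{\size{\alpha}}f(\omega\cup\alpha)
\]
if $\omega\cap\Lambda=\emptyset$, and by $0$ otherwise. We have $S_{\Lambda'}S_\Lambda=S_{\Lambda'}$ whenever $\Lambda\subseteq\Lambda'$. A defect $f$ is \emph{null} if $S_\Lambda f=0$ for some $\Lambda$. Thus, a null defect contributes nothing to the partition function of a large array, whatever the boundary. This adapts the notion of a null lattice field from \cite{HKV}.

For example, let $\varphi$ depend on finitely many spins. Then $\varphi\cdot\one$ is a defect. It is null exactly when the conditional mean of $\varphi$, given the outside of some finite set, is identically zero.

Denote by $\calM$ the space of defects modulo null defects. The shifts act on $\calM$. We use the same letter for a defect and for its class. The next lemma is a standard telescoping argument.

\begin{lemm}
\label{lemm:telescope}
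Let $X$ be a shift by a non-zero vector, let $\eta\neq0$, and let $f$ be a defect with $f(\emptyset)=0$. Suppose that $\sum_{m\in\Z}\eta^{-m}X^mf$ vanishes on finite configurations. Then
\[
h=\sum_{m<0}\eta^{-m-1}X^mf
\]
extends from the finite configurations to a defect, and $f=(X-\eta)h$.
\end{lemm}

\begin{IEEEproof}
Since $f(\emptyset)=0$, only finitely many terms are non-zero on a finite configuration. Let $f$ lie in $\Lambda$. Adding to $\omega$ a new site $v\notin\bigcup_{m<0}X^m\Lambda$ multiplies $h(\omega)$ by the indicator that $v$ has no neighbor in $\omega$. Since also $h=-\sum_{m\geq0}\eta^{-m-1}X^mf$, the same is true for $v\notin\bigcup_{m\geq0}X^m\Lambda$. The two unions have a finite intersection, so $h$ satisfies (\ref{eq:defect}) for that intersection. The last assertion is immediate.
\end{IEEEproof}

\section{Diagonal strips}
\label{sec:strips}
For $i<j$, let $\calF[i,j]$ be the space of defects that lie in layers $i,\ldots,j$. Let $(R_tf)(\omega)$ be the value of $f$ after layer $t$ of $\omega$ is replaced by its closure. We call $f$ \emph{$t$-regular} if $R_tf=f$, that is, if $f$ does not distinguish between twins in layer $t$. A member of $\calF[i,j]$ is $t$-regular for all $t$ outside $[i,j]$. Since closure is a local operation that preserves the blocked sites, $R_i$ and $R_j$ map $\calF[i,j]$ to itself.

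For $j\geq i-1$, let $\calN[i,j]\subseteq\calM$ consist of the classes of those members of $\calF[i-1,j+1]$ that are both $(i-1)$-regular and $(j+1)$-regular. Each of these spaces contains $\one$ and is invariant under $V$.

\begin{lemm}
\label{lemm:peel}
Let $i<j$. The images in $\calM$ of $\calF[i,j]$, of its $j$-regular members, and of its $i$-regular members are $\calN[i,j]$, $\calN[i,j-1]$, and $\calN[i+1,j]$, respectively.
\end{lemm}

\begin{IEEEproof}
Each image is contained in the stated space by definition. The reverse inclusions follow from the next claim and its mirror image. If $t\geq s+2$ and $f\in\calF[s,t]$ is $t$-regular, then the class of $f$ contains some $f'\in\calF[s,t-1]$, which can be taken $s$-regular if $f$ is.

Let $\sigma$ and $\tau$ be the contents of layers $t-1$ and $t$. The closure of $\tau$ is a local function of the $b_x$'s. So, for a long enough interval $W$ of layer $t-1$,
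\begin{equation}
\label{eq:form}
f=\varphi\cdot\Delta(\sigma\setminus W,\tau)\cdot\chi \; .
\end{equation}
Here, $\varphi$ depends on $(b_x)_{x\in W}$ and on finitely many spins of layers $s,\ldots,t-1$. The factor $\chi$ enforces the edges that do not join layers $t-1$ and $t$, except for finitely many edges in layers $s,\ldots,t-1$. We include among the exceptions all such edges that touch $W$.

Sum $z^{\size{\sigma\cap W}}\varphi$ over $\sigma\cap W$, and expand the result as
\[
\sum_{A\subseteq W}c_A\prod_{x\in A}(1-b_x) \; .
\]
The coefficients $c_A$ depend on finitely many spins outside $W$. Then
\[
f'=z^{-\size{\sigma\cap W}}\,c_{\sigma\cap W}\cdot\Delta(\sigma,\tau)\cdot\chi
\]
belongs to $\calF[s,t-1]$, and $S_Wf'=S_Wf$. If $f$ is $s$-regular, we replace $f'$ by $R_sf'$, which is allowed since $R_s$ commutes with $S_W$.
\end{IEEEproof}

We now give a test for a member of $\calF[i,j]$ to be null. Fix $L>0$, and call the sites with $\size{p}<L$ the \emph{window}. Let $E_t$ be the operator that averages over those twins of layer $t$ that agree with it outside the window. The probability of a twin is proportional to $z$ raised to the number of its sites in the window. For $f\in\calF[i,j]$, define
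\[
f_L=S_\Lambda E_iE_jf \; ,
\]
where $\Lambda$ is the part of the window in layers $i+1,\ldots,j-1$. The three operators commute. Also, $f_L\in\calF[i,j]$, the difference $f-f_L$ is null, and $(f_L)_{L'}=f_{L'}$ for $L'\geq L$. If $f$ is $i$-regular or $j$-regular, then so is $f_L$.

\begin{lemm}
\label{lemm:test}
A defect $f\in\calF[i,j]$ is null if and only if $f_L=0$ for all large $L$.
\end{lemm}

\begin{IEEEproof}
One direction holds because $f-f_L$ is null. Conversely, let $f$ be null. Then $f_L=0$ for large $L$, if $f_L$ is computed in a wide enough strip $[i',j']\supseteq[i,j]$. We show that $j'$ can be decreased by one if $j'>j$. The same argument applies to $i'$.

Let $g$ be obtained from $f$ by applying $E_{i'}$ and summing over the window in layers $i'+1,\ldots,j'-2$. Fix the layers below $j'-1$, and the part of layer $j'-1$ outside the window. Write $g(\sigma)$ for the value of $g$ when layer $j'-1$ is $\sigma$ and the higher layers are empty. Our assumption gives, for every content $\tau$ of layer $j'$,
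\[
\sum_\sigma z^{\size{\sigma\cap\mathrm{window}}}\,g(\sigma)\,\Delta(\sigma,\tau)=0 \; .
\]
By linear independence, the weighted sum of $g$ over each class of twins is zero. Hence $E_{j'-1}g=0$, as required.
\end{IEEEproof}

\begin{lemm}
\label{lemm:lattice}
Let $i<j$.

(a) We have $\calN[i,j-1]\cap\calN[i+1,j]=\calN[i+1,j-1]$.

(b) The class of $f\in\calF[i,j]$ is in $\calN[i,j-1]+\calN[i+1,j]$ if and only if $(1-R_i)(1-R_j)f_L=0$ for all large $L$.
\end{lemm}

\begin{IEEEproof}
By Lemma~\ref{lemm:peel}, a class in the intersection has a $j$-regular representative $f$ and an $i$-regular representative $f'$ in $\calF[i,j]$. By Lemma~\ref{lemm:test}, $f_L=f'_L$ for large $L$, and this representative is regular in both layers. The other inclusion in (a) is clear. The ``only if'' part of (b) follows from the same two lemmas. For the ``if'' part, write $f_L=R_jf_L+R_i(1-R_j)f_L$.
\end{IEEEproof}

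The next lemma is what allows us to narrow a strip. Its second case uses reflection positivity.

\begin{lemm}
\label{lemm:key}
Let $i<j$, let $\eta\neq0$, and denote $\mathcal{I}=\calN[i,j-1]+\calN[i+1,j]$. If $h\in\calN[i,j]$ and $(V-\eta)h\in\mathcal{I}$, then $h\in\mathcal{I}$.
\end{lemm}

\begin{IEEEproof}
Take a representative $h\in\calF[i,j]$. For closed sets $C,C'$, the \emph{fiber} over $(C,C')$ consists of the configurations whose layers $i$ and $j$ have closures $C$ and $C'$. Say that $h_L$ \emph{splits} over $(C,C')$ if $(1-R_i)(1-R_j)h_L$ vanishes on the fiber. Equivalently, on the fiber, $h_L$ is the sum of a function that does not depend on layer $i$ and a function that does not depend on layer $j$. This property persists when $L$ increases.

By (\ref{eq:defect}), the set on which a defect is non-zero is compact. So, the pairs over which $h_L$ does not split form a decreasing sequence of compact sets. By Lemma~\ref{lemm:lattice}(b), it therefore suffices to show that for each pair $(C,C')$, some $h_L$ splits over it.

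In a given layer, call the spins just outside the window, one on each side, the \emph{end spins}. Being a twin of $C'$ is a condition on consecutive pairs of spins. Hence, once $h$ lies well inside the window, $h_L$ depends on layer $j$, within a fiber, only through its two end spins. These can be varied independently of each other. The same is true for layer $i$.

\emph{Case 1: $C$ or $C'$ is not the whole layer.} By symmetry, assume that $C'$ misses a site $e$. Choose $n$ so that $V^nh$ lies to the right of $e$. Every twin of $C'$ has spin $0$ at $e$, so the parts of a random twin on the two sides of $e$ are independent. Thus, for large $L$, the function $(V^nh)_L$ does not depend, within the fiber, on the left end spin of layer $j$.

Now, $V^nh-\eta^nh\in\mathcal{I}$ for every integer $n$. By Lemma~\ref{lemm:lattice}(b), $(1-R_i)(V^nh-\eta^nh)_L$ is $j$-regular for large $L$. So, $(1-R_i)h_L$ does not depend on that end spin either. Shifting to the left of $e$ gives the same conclusion for the right end spin. Hence $h_L$ splits.

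\emph{Case 2: $C=C'=\Z$.} If $j=i+1$, every defect vanishes on the fiber. So, assume that $j\geq i+2$. Choose $\rho\geq3$ with $\rho\equiv j\pmod 2$, such that $h$ lies in $\size{p}<\rho-2$. Outside this range, layers $i+1$ and $j-1$ are completely blocked. Hence, there is no interaction there between layer $i$, layer $j$, and the \emph{core}, by which we mean layers $i+2,\ldots,j-2$ (possibly none).

Each of the layers $i$ and $j$ is a chain with the invertible transfer matrix
\[
P=\bigl(P(s,s')\bigr)_{s,s'\in\set{0,1}}=\begin{pmatrix}0&z\\1&z\end{pmatrix} \; .
\]
The transfer matrix of the core, from a position $p\equiv\rho\pmod 2$ to position $p+2$, is
\[
\Gamma(\alpha,\alpha')=z^{(\size{\alpha}+\size{\alpha'})/2}\sum_\gamma z^{\size{\gamma}} \; .
\]
The sum is over the sets $\gamma$ of core sites at position $p+1$ that have no neighbor in $\alpha$ or in $\alpha'$. Each $\gamma$ contributes a positive semidefinite matrix of rank one. So, $\Gamma$ is positive semidefinite.

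Let $L=\rho+2a$. On the fiber, $h_L$ is determined by its dependence on the four end spins and on the contents $\alpha,\alpha'$ of the core at positions $-L$ and $L$. Multiply it by $z^{(\size{\alpha}+\size{\alpha'})/2}$, and regard it as a matrix indexed by $(\alpha,\alpha')$. To pass from $h_\rho$ to $h_L$, we multiply by $\Gamma^a$ on both sides, and take a conditional expectation in each of the two chains. Since $P$ is invertible and $P^2$ has positive entries, this conditional expectation is a bijection on the functions of two end spins. It also fixes the constants.

Let $\lambda$ be any linear functional, vanishing on constants, on the functions of the two end spins of layer $i$. Applying $\lambda$ to $h_\rho$ leaves four matrices $H(s,s')$, indexed by the end spins of layer $j$. We claim that
\begin{equation}
\label{eq:claim}
\Gamma H(s,s')\Gamma \quad\mbox{does not depend on $(s,s')$} \; .
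\end{equation}
As $\lambda$ is arbitrary, this will show that $h_{\rho+2}$ splits.

For $k\in\set{0,1,2}$, let $C_k$ be layer $j$ without the sites at positions $\rho+2k+2$ and $\rho+2k+4$. In a twin of $C_k$, the spin at position $\rho+2k$ is $1$. So, given the spin $r$ at position $-L$, the spins at $-\rho$ and $\rho$ have the distribution
\[
\pi_k(s,s'\,|\,r)\propto P^a(r,s)\,P^\rho(s,s')\,v_k(s') \; ,
\]
where $v_k=P^k(\cdot,1)$. The set $C_k$ leaves exactly one site of layer $j-1$ unblocked. This replaces one factor $\Gamma$ by a matrix $\Gamma'$, in which $\gamma$ may also contain that site (unless layer $i$ blocks it). In all cases, $\Gamma'-\Gamma$ is positive semidefinite.

By Case 1, $h_L$ splits over $(\Z,C_k)$ for large $a$. Undo the conditional expectation in layer $i$ and apply $\lambda$. We find that
\begin{equation}
\label{eq:hole}
\Gamma^aH_k\,\Gamma^{k+1}\,\Gamma'\,\Gamma^{a-k-2}=0 \; ,
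\end{equation}
where
\[
H_k=\sum_{s,s'}\bigl(\pi_k(s,s'\,|\,1)-\pi_k(s,s'\,|\,0)\bigr)H(s,s') \; .
\]
Let $\xi$ be a row of $\Gamma^aH_k\Gamma^{k+1}$. It lies in the row space of $\Gamma$, while by (\ref{eq:hole}), $\xi\Gamma'$ is orthogonal to that space. Hence
\[
0=\xi\Gamma'\xi^*\geq\xi\Gamma\xi^* \; ,
\]
which forces $\xi=0$. All positive powers of $\Gamma$ have the same kernel, so $\Gamma H_k\Gamma=0$.

Fix a matrix entry, and let $y(s,s')$ be that entry of $\Gamma H(s,s')\Gamma$. We have shown that the mean of $y$ under $\pi_k(\cdot\,|\,r)$ has the same value $\kappa_k$ for $r=0$ and $r=1$. Put $B(s,s')=P^\rho(s,s')\,y(s,s')$. Since $P^a$ is invertible,
\[
Bv_k=\kappa_kP^\rho v_k \; .
\]
Thus, the $2\times2$ matrix $P^{-\rho}B$ has the three eigenvectors
\[
v_0=\binom{0}{1} \; , \quad v_1=\binom{z}{z} \; , \quad v_2=\binom{z^2}{z+z^2} \; .
\]
No two of them are proportional, so $P^{-\rho}B$ is a scalar. Hence $y$ is constant, which proves (\ref{eq:claim}).
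\end{IEEEproof}

\section{Conservation laws}
\label{sec:laws}
Let $X$ and $Y$ be shifts by linearly independent vectors of $\Z^2$. A \emph{local conservation law} is a pair $f,g\in\calM$ such that
\begin{equation}
\label{eq:law}
(Y-1)f=(X-1)g \; .
\end{equation}
This is a discrete continuity equation, in which $f$ is the density and $g$ is the current. Multiples of $\one$ solve (\ref{eq:law}), and so does the pair $((X-1)h,(Y-1)h)$, for every $h$. Our main theorem says that nothing else does.

\begin{theo}
\label{theo:main}
For every $z>0$ and every solution of (\ref{eq:law}), there exist $h\in\calM$ and $c,c'\in\C$ such that
\[
f=(X-1)h+c\one \; , \quad g=(Y-1)h+c'\one \; .
\]
\end{theo}

As in \cite{Shiraishi}, the plan is to eliminate the widest part of a solution. Here, width is measured across the diagonals. We begin with a lemma that handles the narrowest solutions, which may still be arbitrarily long.

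\begin{lemm}
\label{lemm:base}
Let $\zeta$ and $\eta$ be roots of unity. Suppose that $f\in\calN[1,0]$ and $g\in\calN[1,1]$ satisfy
\begin{equation}
\label{eq:twisted}
(U-\zeta)f-(V-\eta)g\in\C\one \; .
\end{equation}
Then, for some $h\in\calM$,
\begin{equation}
\label{eq:trivial}
f-(V-\eta)h\in\C\one \; , \quad g-(U-\zeta)h\in\C\one \; .
\end{equation}
\end{lemm}

\begin{IEEEproof}
Take representatives $f\in\calF[0,1]$ and $g\in\calF[0,2]$, each regular in its two outer layers. Subtracting a multiple of $\one$, we may assume that $f(\emptyset)=0$.

\emph{Step 1: A matrix equation.} Wrap each layer into the cycle $\Z_n$, where $n$ is large and $\eta^n=1$. All matrices below are indexed by the closed subsets of $\Z_n$. In particular, $\Delta$ is now a square matrix with independent rows, and so it is invertible. Let $K(C,C')$ be the value of $f$ when layers $0$ and $1$ are $C$ and $C'$ and the other layers are empty. Define
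\[
G=\sum_{m\in\Z_n}\eta^{-m}V^mK \; , \quad Q=G\Delta^{-1} \; , \quad Q'=\Delta^{-1}G \; .
\]
Let $D$ be the diagonal matrix whose entry $D(C)$ is the sum of $z^{\size{\sigma}}$ over the twins $\sigma$ of $C$.

By Lemma~\ref{lemm:test}, (\ref{eq:twisted}) becomes an identity of functions after summing over a long interval of layer $1$. This identity is local, so it holds on the cycle. Sum its shifts with the weights $\eta^{-m}$. The term with $g$ cancels, and we get $\Delta DG-\zeta GD\Delta=c\,\Delta D\Delta$ for some $c\in\C$. Namely,
\begin{equation}
\label{eq:DQ}
DQ-\zeta Q'D=cD \; .
\end{equation}
In particular, $Q$ and $Q'$ have the same off-diagonal zeros.

As in (\ref{eq:form}), but without summing over $W$, we can write
\[
K(\sigma,\tau)=\sum_{A\subseteq W}c_A(\sigma)\,\Delta\bigl((\sigma\setminus W)\cup A,\tau\bigr) \; ,
\]
where $W$ is a fixed interval and the $c_A$ are local functions. So, there is an $r\geq2$, independent of $n$, with the following property. An off-diagonal entry $Q(C,\tilde C)$ is zero unless the symmetric difference of $C$ and $\tilde C$ lies in an arc of length $r$. Moreover, the entry is unchanged if both sets are modified in the same way at distance more than $r$ from their symmetric difference. By symmetry, the same holds for $Q'$.

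\emph{Step 2: $Q$ cannot change a long run.} If $C\neq\Z_n$, then $D(C)$ is the product of $w_\ell$ over the lengths $\ell$ of the runs of $C$, where $w_0=0$, $w_1=z$, and $w_\ell=z(w_{\ell-1}+w_{\ell-2})$. Thus, $w_\ell$ is proportional to $\mu_+^\ell-\mu_-^\ell$, where $\mu_\pm$ are the roots of $\mu^2=z\mu+z$. Since $0<\size{\mu_-}<\mu_+$,
\begin{equation}
\label{eq:ratios}
\mbox{the ratios $w_{\ell+1}/w_\ell$, $\ell\geq1$, are distinct} \; .
\end{equation}

For a set contained in an arc of length less than $n/2$, call the shortest arc containing it its \emph{hull}. Let the complement of $C$ lie in an arc of length at most $n/4$, and let $Q(C,\tilde C)\neq0$ with $\tilde C\neq C$. We claim that the complements of $C$ and $\tilde C$ have the same hull.

Assume first that either $C=\Z_n$, or the symmetric difference comes within distance $r$ of the complement of $C$. Then both complements lie in an arc $J$ of length at most $n/4+2r$. Extend $J$ by $a$ sites to the left and by $r+1$ sites to the right, where $a\in\set{r+1,r+2}$. Intersect both $C$ and $\tilde C$ with the extended arc. This changes neither the entry of $Q$ nor that of $Q'$. So, by (\ref{eq:DQ}), the ratio between the values of $D$ on the two truncated sets does not depend on $a$. Their first runs have lengths $a+\ell$ and $a+\tilde\ell$, for some $\ell$ and $\tilde\ell$, and their other runs do not depend on $a$. By (\ref{eq:ratios}), $\ell=\tilde\ell$. The same argument applies on the right, and the claim follows in this case.

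In particular, row $\Z_n$ of $Q$ is zero off the diagonal. This excludes the remaining case, since there we could add the complement of $C$ to both sets without changing the entry.

\emph{Step 3: $Q$ preserves hulls.} Let $I$ be an arc, possibly empty, with $\size{I}\leq n/5$. Let $A\subseteq I$ and $C'\not\subseteq I$ be closed. Denote by $A^\circ$ the complement of $A\cup(A-1)$. This set is closed, and $\Delta(A^\circ,A')=1$ exactly when $A'\subseteq A$.

By Step 2, if $Q(A^\circ,\tilde C)\neq0$, then the complement of $\tilde C$ lies in $I\cup(I-1)$, and so $\Delta(\tilde C,C')=0$. Since $Q\Delta=\Delta Q'$, we get
\[
0=(Q\Delta)(A^\circ,C')=\sum_{A'\subseteq A}Q'(A',C') \; .
\]
By induction on $\size{A}$, it follows that $Q'(A,C')=0$. Interchanging the two layers gives $Q(C',A)=0$. Recall that $Q$ and $Q'$ have the same off-diagonal zeros. Therefore, both commute with the coordinate projection $\Pi_I$ onto the closed subsets of $I$.

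\emph{Step 4: $Q$ vanishes on short arcs.} By Step 3 with $I=\emptyset$,
\[
Q(\emptyset,\emptyset)=Q'(\emptyset,\emptyset)=G(\emptyset,\emptyset)=0 \; .
\]
So, $c=0$ in (\ref{eq:DQ}). We now show, by induction on $\size{I}\leq n/5$, that $Q\Pi_I=Q'\Pi_I=0$.

Let $I$ be non-empty, and let $I'$ be $I$ without its first site. Let $\Pi$ be the projection onto the closed sets whose hull is exactly $I$. By inclusion--exclusion, $\Pi$ commutes with $Q$. The induction hypothesis gives
\[
Q\,\Pi\,\Delta\,\Pi_{I'}=\Pi\,\Delta\,Q'\,\Pi_{I'}=0 \; .
\]
The non-zero columns of $\Pi\Delta\Pi_{I'}$ are the non-zero functions
\[
C\mapsto\prod_{x\in A}\bigl(1-\max(C_{x-1},C_x)\bigr) \; , \quad A\subseteq I' \; ,
\]
on the closed sets $C$ with hull $I$. (Replacing $A$ by its closure does not change the function.) Such a set $C$ is determined by the values $\max(C_{x-1},C_x)$, $x\in I'$. Hence these functions span the range of $\Pi$, and $Q\Pi=0$. Together with the induction hypothesis, this gives $Q\Pi_I=0$. Then $Q'\Pi_I=0$ by (\ref{eq:DQ}).

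\emph{Step 5: Back to the plane.} By Steps 3 and 4, $\Pi_IG=0$. Letting $n\to\infty$, we see that $\sum_{m\in\Z}\eta^{-m}V^mf$ vanishes on finite configurations. Lemma~\ref{lemm:telescope} gives $f=(V-\eta)h$. By its formula, $h$ belongs to $\calF[0,1]$ and is regular in both layers.

Put $g'=g-(U-\zeta)h$. This member of $\calF[0,2]$ is regular in layers $0$ and $2$, and $(V-\eta)g'\in\C\one$ in $\calM$. For a long interval $W$ of layer $1$, consider the ratio $\varphi=S_Wg'/S_W\one$ on the configurations contained in layers $0$ and $2$. Given these two layers, each distant site of $W$ contributes the same factor to the numerator and the denominator. So, $\varphi$ does not depend on $W$, it depends on finitely many spins, and $g'-\varphi\cdot\one$ is null. By Lemma~\ref{lemm:test}, $(V-\eta)\varphi$ is constant. If $\varphi$ were not constant, then $V\varphi$ would depend on a spin on which $\varphi$ does not depend. Hence $g'\in\C\one$.
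\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theo:main}]
We first show that (\ref{eq:twisted}) implies (\ref{eq:trivial}) for all $f,g\in\calM$. After a shift, we have for some $k\geq0$ that
\begin{equation}
\label{eq:width}
f\in\calN[1,k] \; , \quad g\in\calN[1,k+1] \; .
\end{equation}
Suppose that $k\geq1$. By (\ref{eq:twisted}),
\[
(V-\eta)g\in\calN[1,k]+\calN[2,k+1] \; .
\]
So, by Lemma~\ref{lemm:key}, $g=g_1+Ug_2$ with $g_1,g_2\in\calN[1,k]$. Subtract $(V-\eta)g_2$ from $f$ and $(U-\zeta)g_2$ from $g$. This affects neither (\ref{eq:twisted}) nor the existence of $h$ in (\ref{eq:trivial}), and now both $f$ and $g$ are in $\calN[1,k]$. By (\ref{eq:twisted}) and Lemma~\ref{lemm:lattice}(a),
\[
Uf\in\calN[1,k]\cap\calN[2,k+1]=\calN[2,k] \; .
\]
Thus, (\ref{eq:width}) holds with $k-1$ in place of $k$. We eventually reach $k=0$, where Lemma~\ref{lemm:base} applies.

It remains to pass from $U,V$ to $X,Y$. Let $\bar\calM=\calM/\C\one$, and let $\Omega\subseteq\Z^2$ be the lattice generated by $X$ and $Y$. The solutions of (\ref{eq:law}) in $\bar\calM$, modulo the pairs $((X-1)h,(Y-1)h)$, form the cohomology group $H^1(\Omega,\bar\calM)$. By Shapiro's lemma \cite[Ch.~III]{Brown},
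\begin{align*}
H^1(\Omega,\bar\calM)&\cong H^1\bigl(\Z^2,\bar\calM\otimes\C[\Z^2/\Omega]\bigr)\\
&\cong\bigoplus_\psi H^1(\Z^2,\bar\calM\otimes\psi) \; ,
\end{align*}
where $\psi$ ranges over the characters of the finite group $\Z^2/\Omega$. In the basis $U,V$ of $\Z^2$, the summand of $\psi$ is the space of solutions of (\ref{eq:twisted}) modulo those of (\ref{eq:trivial}), with $\zeta=\psi(U)^{-1}$ and $\eta=\psi(V)^{-1}$. We have shown that this space is zero.
\end{IEEEproof}

\emph{Remark:} The proof rests on the fact that distinct sets can be twins, and on the absence of edges inside a layer. The hard-hexagon constraint is obtained by adding exactly such edges, and Lemma~\ref{lemm:peel} is the first place where our argument breaks down for it.

\section{Commuting transfer matrices}
\label{sec:transfer}
We now return from layers to rows. Matrices are indexed by the \emph{valid} subsets of $\Z_n$, namely, those with no two adjacent elements. Let $J(\sigma,\tau)$ be $1$ if $\sigma\cap\tau=\emptyset$, and $0$ otherwise. The transfer matrix $T=T_n$ is given by
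\[
T(\sigma,\tau)=J(\sigma,\tau)\,z^{\size{\tau}} \; .
\]
A \emph{local operator} $q$ is specified by a fixed interval $W$ and a function of two subsets of $W$. Its entry $q(\sigma,\tau)$ is the value of this function at $(\sigma\cap W,\tau\cap W)$ if $\sigma\setminus W=\tau\setminus W$, and is $0$ otherwise. A \emph{charge of period $d$} is the sum $Q_n$ of the $n/d$ shifts of a local operator by multiples of $d$. Below, $n$ ranges over the multiples of $d$.

\begin{coro}
\label{coro:charges}
Let $m,d\geq1$. If a charge $Q_n$ of period $d$ commutes with $T_n^m$ for infinitely many $n$, then $Q_n$ is a scalar matrix for all large $n$.
\end{coro}

\begin{IEEEproof}
Let $\Theta(\alpha,\sigma)$ be the indicator of $\alpha\subseteq\sigma$. By inclusion--exclusion,
\begin{equation}
\label{eq:factor}
T=\Theta^{\mathsf T}\,\mathrm{diag}\bigl((-1)^{\size{\alpha}}\bigr)\,\Theta\,\mathrm{diag}\bigl(z^{\size{\tau}}\bigr) \; .
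\end{equation}
Also, $\Theta=\prod_x(1+\delta_x)$, where $\delta_x(\alpha,\sigma)$ indicates that $x\in\sigma$ and $\alpha=\sigma\setminus\set{x}$. The $\delta_x$ commute, and $\delta_x^2=0$. So, each of the four factors in (\ref{eq:factor}) is a product of commuting invertible local operators. Hence $T$ is invertible, and $\theta(q)=TqT^{-1}$ is a local operator whenever $q$ is.

For a local operator $q$, define a defect $f_q$ as follows. Let $\sigma$ and $\tau$ be the contents of the rows $y=0$ and $y=1$, and replace the factor $J(\sigma,\tau)$ of $\one$ by $(qJ)(\sigma,\tau)$. Let $\Pi$ be a coordinate projection that prescribes a row outside a long interval. It commutes with $q$, so
\[
T\,\Pi\,q\,J=\theta(q)\,T\,\Pi\,J \; .
\]
This says that $Uf_q$ and $f_{\theta(q)}$ have the same sum over that interval of the row $y=1$. Thus, $Uf_q=f_{\theta(q)}$ in $\calM$.

Now let $q$ define $Q_n$, and let $X$ be the shift by $(d,0)$. By assumption, the shifts of $q'=\theta^m(q)-q$ sum to zero on arbitrarily long cycles. Multiply this sum by $J$. The entry $(\emptyset,\emptyset)$ shows that $f_{q'}(\emptyset)=0$. The other entries then show that $\sum_kX^kf_{q'}$ vanishes on finite configurations. By Lemma~\ref{lemm:telescope}, there is a $g$ such that
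\[
(U^m-1)f_q=f_{q'}=(X-1)g \; .
\]
By Theorem~\ref{theo:main}, $f_q=(X-1)h+c\one$. Insert the $n/d$ shifts of both sides into a cylinder of large circumference $n$. Fix two distant rows, one below and one above, and sum over the rows between them. The term with $h$ cancels, and we get $T^aQ_nT^b=(cn/d)\,T^{a+b}$ for some $a$ and $b$. Since $T$ is invertible, $Q_n$ is a scalar.
\end{IEEEproof}

Next, we consider families of transfer matrices. For each pair of words $\sigma,\tau\in\set{0,1}^d$, let $A_{\sigma,\tau}(u)$ be a square matrix, all of the same size, whose entries are formal power series in $u$. Cut two valid rows into blocks $\sigma^1,\ldots,\sigma^{n/d}$ and $\tau^1,\ldots,\tau^{n/d}$ of length $d$, and put
\begin{equation}
\label{eq:family}
F_n(u)(\sigma,\tau)=\mathrm{Tr}\prod_{k=1}^{n/d}A_{\sigma^k,\tau^k}(u) \; .
\end{equation}
We call $F_n(u)$ a \emph{finite-state family}. Baxter's family for hard hexagons has this form. So does the transfer matrix of any analytic family of periodic, finite-range weights, with hidden variables over a finite alphabet between the two rows.

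\begin{coro}
\label{coro:family}
Let $F_n(u)$ be a finite-state family, and let $m\geq1$. Suppose that for all large $n$ we have $F_n(0)=T_n^m$, and that $F_n(u)$ commutes with $T_n^m$. Then, for every $\nu$ and all $n\geq n_0(\nu)$, there is a scalar series $c_n(u)$ such that
\[
F_n(u)\equiv c_n(u)\,T_n^m \pmod{u^\nu} \; .
\]
\end{coro}

\begin{IEEEproof}
By (\ref{eq:factor}), $T^{-1}$ has the form (\ref{eq:family}). Hence so does $Z(u)=T^{-m}F_n(u)$, with some matrices $B_{\sigma,\tau}(u)$ of size $\kappa$. After a tensor product with an automaton that checks validity, we may assume that the trace is zero on invalid rows.

The identity $Z(0)$ is also represented by $2\times2$ matrices $e_{\sigma,\tau}$. These are zero unless $\sigma=\tau$ has no two adjacent ones. In that case, $e_{\sigma,\sigma}(s,s')$ indicates that $s\sigma_1=0$ and $s'=\sigma_d$. They generate the algebra of all $2\times2$ matrices.

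For a word $w$ in the pairs $(\sigma,\tau)$, write $B(w)$ and $e(w)$ for the corresponding products at $u=0$. They have equal traces for all long words, and hence, by considering powers, for all non-empty words. Traces determine the non-zero composition factors of a representation. So, in a suitable basis, the $B_{\sigma,\tau}(0)$ are block triangular, with one diagonal block equal to $e_{\sigma,\tau}$ and the other diagonal blocks zero. Therefore, if $w_1$ and $w_3$ have length $\kappa$, then
\begin{equation}
\label{eq:cut}
B(w_1w_2w_3)=B'(w_1)\,e(w_2)\,B''(w_3) \; ,
\end{equation}
where $B'$ and $B''$ consist of the two columns and the two rows of $B$ that meet this block. For non-empty $w_2$, the matrix $e(w_2)$ vanishes unless the two rows agree along $w_2$. When it does not vanish, it is a column vector determined by the first spin, times a row vector determined by the last spin.

Now give the $k$th block its own variable $u_k$. Suppose that the variables are set to zero outside some arcs, which are separated by at least $2\kappa+3$ blocks. Apply (\ref{eq:cut}) in each gap. We find that $Z$ is a product of commuting local operators, one for each arc. Each of them depends only on the variables of its arc, and not on $n$. So, $\log Z$ contains no monomial that mixes the variables of different arcs.

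It follows that a monomial of bounded degree in $\log Z$ involves a bounded stretch of blocks, and that its coefficient is a local operator. Set all the $u_k$ equal to $u$. Then, for large $n$, the coefficients of $u,\ldots,u^{\nu-1}$ in $\log Z(u)$ are charges of period $d$. They commute with $T^m$, so they are scalars by Corollary~\ref{coro:charges}.
\end{IEEEproof}

The congruence in Corollary~\ref{coro:family} cannot be replaced by an equality, as the family $T_n^m+u^n\,\mathrm{Id}$ shows. The corollary also applies to certain presentations with a larger row alphabet. Suppose that such a presentation has transfer matrix $\Phi\Psi$, where $\Phi$ and $\Psi$ are finite-state and $\Psi\Phi=T^m$. If $F(u)$ is a finite-state commuting family through $\Phi\Psi$, then $\Psi F(u)\Phi$ satisfies the assumptions, with $2m$ in place of $m$.

The closest earlier result is that of Ortega and Pe\~na-Ancavil \cite{Ortega}. They exclude analytic solutions of the face Yang--Baxter equation through hard squares, over the binary alphabet, over the four heights of Andrews, Baxter and Forrester, and over blocks of two sites. Their method, which uses explicit polynomial identities, is unrelated to ours. It addresses the local equation directly and allows every complex $z\neq0$, so their theorem is not a special case of ours. For $z>0$, Corollaries~\ref{coro:charges} and~\ref{coro:family} place no bound on the range, the period, the number of rows, or the number of hidden states, and they assume no Yang--Baxter equation. They do not cover charges of unbounded range, or commuting families that contain no power of $T$.

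\begin{thebibliography}{99}

\bibitem{CalkinWilf}
N.~J. Calkin and H.~S. Wilf, ``The number of independent sets in a grid graph,'' \emph{SIAM J. Discrete Math.}, vol.~11, pp. 54--60, 1998.

\bibitem{Baxter99}
R.~J. Baxter, ``Planar lattice gases with nearest-neighbor exclusion,'' \emph{Ann. Comb.}, vol.~3, pp. 191--203, 1999.

\bibitem{TalRoth}
I.~Tal and R.~M. Roth, ``Bounds on the rate of 2-D bit-stuffing encoders,'' arXiv preprint, June 2009.

\bibitem{Baxter80}
R.~J. Baxter, ``Hard hexagons: exact solution,'' \emph{J. Phys. A}, vol.~13, pp. L61--L70, 1980.

\bibitem{Assis}
M.~Assis, J.~L. Jacobsen, I.~Jensen, J.-M. Maillard, and B.~M. McCoy, ``Integrability vs non-integrability: Hard hexagons and hard squares compared,'' arXiv:1406.5566.

\bibitem{Ortega}
G.~Ortega and E.~Pe\~na-Ancavil, ``A local Yang--Baxter obstruction for the hard-square model,'' arXiv:2611.06780.

\bibitem{Shiraishi}
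N.~Shiraishi, ``Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field,'' arXiv:1803.02637.

\bibitem{ParkLee}
H.~K. Park and S.~Lee, ``Graph theoretical proof of nonintegrability in quantum many-body systems: Application to the PXP model,'' arXiv:2403.02335.

\bibitem{Ising3}
``Is the three-dimensional Ising model integrable?'' arXiv:2612.48504.

\bibitem{Typical}
``Typicality of non-integrability in spin systems,'' arXiv:2612.44921.

\bibitem{HKV}
C.~Hongler, F.~Johansson Viklund, and K.~Kyt\"ol\"a, ``Conformal field theory at the lattice level: Discrete complex analysis and Virasoro structure,'' arXiv:1307.4104.

\bibitem{Brown}
K.~S. Brown, \emph{Cohomology of Groups}. Springer, 1982.

\end{thebibliography}
\end{document}
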